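# Why are there no good digraph width measures? A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganian, Hliněný, Kneis, Meister, Obdržálek, Rossmanith and Sikdar proved that, unless P = NP, a digraph width measure bounds the undirected treewidth if it admits XP algorithms for all $\mathrm{MSO}_1$ properties, is monotone under directed topological minors, and is efficiently orientable. We derive this theorem from two short lemmas. The first replaces their chain of logical interpretations by one explicit sentence. The second shows that large treewidth forces one explicit orientation of every subdivided planar graph needed in the reduction. As a result, the assumption of efficient orientability can be dropped.

## 1 Introduction

Treewidth combines two useful features. It does not grow under taking minors, and every property definable in monadic second-order logic is tractable when it is bounded [3]. Much work has gone into finding a measure for directed graphs with comparable features. Ganian et al. [6, Theorem 6.5] explained the lack of success: unless P = NP, any such measure already bounds the treewidth of the underlying undirected graph. Their theorem also assumes that the measure is *efficiently orientable*. The journal version [7] has a variant without this assumption, which needs the stronger hypothesis $\mathrm{NP}\not\subseteq\mathrm{P/poly}$ (see also the account in [1]).

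The proof in [6] has a logical part and a structural part. The logical part composes three interpretations of $\mathrm{MSO}_1$ theories, which remove crossings, reduce degrees, and make formulas insensitive to subdivision. The structural part shows that each resulting graph, once subdivided, has *some* orientation of small width. Efficient orientability is then needed to find a usable orientation.

Our proof dispenses with the interpretations and with the search for an orientation. We write a CNF formula directly into the path lengths of a subdivided grid-like graph, and read it with a single sentence. We then show that the orientation can be fixed in advance: all arcs point towards the vertices of the final subdivision. This gives the theorem of [6] with one hypothesis fewer (Theorem 6.1), and hence also the P/poly variant. We quote only the NP-completeness of SAT [2] and the facts about undirected minors in Theorem 5.2, which are quoted in [6] as well.

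The general plan, which combines the excluded grid theorem with a hard problem on planar graphs, is that of [6]. Its undirected forerunner is due to Makowsky and Mariño [11]. Encoding SAT in grids or walls is a standard technique (see [10]), and two families of labeled paths are used to interpret graphs in [8]. Rerouting inside a wall to control its subdivided edges was done for path lengths by Thomassen [14]. Our rerouting uses the Wheatstone bridge, whose middle edge can be traversed in either direction (see Duffin [5]). We are not aware of an earlier use of it to remove efficient orientability.

Sections 2 and 3 fix the terminology. Section 4 contains the logical lemma and Section 5 the structural one. The main theorem follows in Section 6.

## 2 Definitions and notation

Graphs are finite and simple. A graph is *subcubic* if all its degrees are at most three. Digraphs have no loops but may contain pairs of opposite arcs. For a digraph $D$, we write $U(D)$ for its underlying graph, $|D|$ for the length of its encoding, and $V_3(D)$ for the set of vertices of degree at least three in $U(D)$. A *sink* is a vertex with no outgoing arc. Treewidth is denoted by $\mathrm{tw}$.

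**Definition 2.1.** The *incidence digraph* $I(G)$ of a graph $G$ arises by replacing every edge $uv$ with $u\to z\leftarrow v$, where $z$ is a new vertex for each edge.

Formulas of $\mathrm{MSO}_1$ quantify over vertices and vertex sets, and use equality, membership, and the predicate $\mathrm{adj}$ (for graphs) or $\mathrm{arc}$ (for digraphs). In a digraph, $\mathrm{adj}(u,v)$ abbreviates $\mathrm{arc}(u,v)\vee\mathrm{arc}(v,u)$.

We assume that a CNF formula has at least one variable and one clause, and that no clause contains a variable together with its negation. Satisfiability of such formulas is NP-complete [2].

## 3 Properties of digraph width measures

A *digraph width measure* is a map $\delta$ from digraphs to non-negative integers. The following notions come from [6].

**Definition 3.1.** The measure $\delta$ is *powerful* if each $\mathrm{MSO}_1$ sentence $\psi$ has an XP algorithm with parameter $\delta$. That is, there are a constant $c$, a computable function $f$, and an algorithm which, given $D$ and $k\ge\delta(D)$, decides whether $D\models\psi$ within $c\,|D|^{f(k)}$ steps.

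As in the proof in [6], the parameter is used as an upper bound on the width. Algorithms that are not told $k$ are a special case.

**Definition 3.2.** The measure $\delta$ is *treewidth-bounding* if, for some computable function $b$, all digraphs with $\delta(D)\le k$ satisfy $\mathrm{tw}(U(D))\le b(k)$.

Finally, $\delta$ is *efficiently orientable* if every graph can be oriented in polynomial time so that the width is bounded by a computable function of the least width of any of its orientations. We shall not use this property.

## 4 A hard $\mathrm{MSO}_1$ problem for planar incidence digraphs

Variables will be the rows of a grid and clauses its columns. Everything else is recorded by path lengths.

**Lemma 4.1.** *There are an $\mathrm{MSO}_1$ sentence $\psi$ and a polynomial-time construction of a planar subcubic graph $G_F$ from a CNF formula $F$, such that $F$ is satisfiable if and only if $I(G_F)\models\psi$.*

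*Proof.* Let $F$ have variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$. Draw $n$ horizontal segments, the *rows*, each crossing $m$ vertical segments, the *columns*. Regard the ends and the crossings as vertices. Split every crossing into two adjacent vertices as in Fig. 1, and let the new edge belong to both the row and the column.

```
        |                    |
     ---o---     ==>      ---o=====o---
        |                          |
```

**Fig. 1.** Row $i$ and column $j$ share the doubly drawn edge $e_{ij}$.

The resulting graph is planar and all its degrees are 1 or 3. The rows are pairwise disjoint paths, and so are the columns. Give each edge $e$ a type:

$$
t(e)=\begin{cases}
1 & \text{if } e \text{ lies only in a row},\\
2 & \text{if } e \text{ lies only in a column},\\
3 & \text{if } e=e_{ij} \text{ and } x_i\in C_j,\\
4 & \text{if } e=e_{ij} \text{ and } \neg x_i\in C_j,\\
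5 & \text{if } e \text{ is any other } e_{ij}.
\end{cases}
$$

Obtain $G_F$ by replacing each edge $e$ with a path of length $t(e)$.

In $W=U(I(G_F))$, an edge of type $t$ has become a path of length $2t$, which we call a *$t$-thread*. The $t$-threads are exactly the paths of length $2t$ in $W$ whose inner vertices have degree 2 and whose ends do not. So a fixed first-order formula $\tau_t(v)$, which quantifies over the $2t+1$ vertices of such a path, says that $v$ lies on a $t$-thread (ends included). The vertices on the subdivided rows and columns are defined by

$$
\mathrm{row}(v)\equiv\bigvee_{t\ne2}\tau_t(v),\qquad \mathrm{col}(v)\equiv\bigvee_{t\ne1}\tau_t(v).
$$

Since every edge has been subdivided, no edge of $W$ joins two different rows or two different columns. Hence

$$
\mathrm{un}_\alpha(X)\equiv\forall u\in X\,\big[\alpha(u)\wedge\forall v\,\big((\alpha(v)\wedge\mathrm{adj}(u,v))\to v\in X\big)\big]
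$$

says that $X$ is a union of rows when $\alpha=\mathrm{row}$, and a union of columns when $\alpha=\mathrm{col}$. Put

$$
\begin{aligned}
\mathrm{sat}(X,Y)&\equiv\exists v\in Y\,\big[(\tau_3(v)\wedge v\in X)\vee(\tau_4(v)\wedge v\notin X)\big],\\
\psi&\equiv\exists X\,\big[\mathrm{un}_{\mathrm{row}}(X)\wedge\forall Y\ne\emptyset\,\big(\mathrm{un}_{\mathrm{col}}(Y)\to\mathrm{sat}(X,Y)\big)\big].
\end{aligned}
$$

Unions $X$ of rows correspond to truth assignments, with $x_i$ true exactly when row $i$ is contained in $X$. Column $j$ meets row $i$ in a 3-thread exactly when $x_i\in C_j$, and in a 4-thread exactly when $\neg x_i\in C_j$. It meets no other 3- or 4-threads. Thus, if $Y$ is column $j$, then $\mathrm{sat}(X,Y)$ says that the assignment satisfies $C_j$. Finally, $\mathrm{sat}(X,Y)$ holds for all non-empty unions $Y$ of columns if and only if it holds for each single column. □

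## 5 Unavoidable directed topological minors

To *contract* an arc, identify its ends and discard loops and repeated arcs. A vertex *reaches* another if there is a directed path, possibly of length zero, from the first to the second.

**Definition 5.1 ([6]).** An arc $a=(u,v)$ of $D$ is *2-contractible* if one of its ends has exactly two neighbors and at least one of the following holds:

- $(v,u)$ is also an arc of $D$;
- in $D-a$, no vertex of $V_3(D)$ reaches $v$;
- in $D-a$, the vertex $u$ reaches no vertex of $V_3(D)$.

The *directed topological minors* of $D$ are, up to isomorphism, the digraphs obtained from subdigraphs of $D$ by repeatedly contracting a 2-contractible arc.

We use the excluded grid theorem in the following standard form. An explicit bound is given in [13], and the second sentence is the elementary fact that a subcubic minor is a topological minor [4, Section 1.7].

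**Theorem 5.2 ([12, 13]).** *From a planar graph $H$ one can compute a number $g(H)$ such that every graph of treewidth at least $g(H)$ has $H$ as a minor. If $H$ is subcubic, every such graph contains a subdivision of $H$ as a subgraph.*

This theorem gives no control over the directions of arcs. We gain that control by applying it to a slightly larger graph than the one we want.

**Lemma 5.3.** *From a planar subcubic graph $G$ one can compute a number $w(G)$ such that every digraph $D$ with $\mathrm{tw}(U(D))\ge w(G)$ has $I(G)$ as a directed topological minor.*

*Proof.* Replace every edge $uv$ of $G$ by a copy of the gadget in Fig. 2. The resulting graph $G^+$ is planar and subcubic. Let $w(G)=g(G^+)$.

```
             p                 p'
           / | \             / | \
    u --- r  |  s --------- r' |  s' --- v
           \ | /             \ | /
             q                 q'
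```

**Fig. 2.** Two Wheatstone bridges in series. The first has the edges $rp,rq,pq,ps,qs$.

If $\mathrm{tw}(U(D))\ge w(G)$, then $U(D)$ contains a subdivision of $G^+$. For each edge of this subdivision, choose one corresponding arc of $D$.

Consider the subdivided gadget of an edge $uv$. The routes $r\,p\,q\,s$ and $r\,q\,p\,s$ pass through the subdivided edge $pq$ in opposite directions, so one of them traverses some arc forwards. Likewise, one of the routes $r'p'q's'$ and $r'q'p's'$ traverses some arc backwards. These two routes extend to a path $P_{uv}$ from $u$ to $v$ inside the gadget, on which a forward arc precedes a backward arc. Somewhere on $P_{uv}$, therefore, a forward arc is immediately followed by a backward arc.

Keep only the vertices of $G$ and the paths $P_{uv}$ with their chosen arcs. The resulting subdigraph $D'$ of $D$ has the following property:

> $(*)$ It arises from $G$ by replacing each edge with an oriented path that has a sink among its inner vertices.

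Let $z$ be such a sink, and suppose that a neighbor $y$ of $z$ is also an inner vertex of the path. Let $a$ be the arc at $y$ other than $(y,z)$. In $D'-a$, no other vertex reaches $y$, and $y$ reaches only itself and $z$. Both $y$ and $z$ have exactly two neighbors in $D'$. Hence $a$ is 2-contractible, whether $y$ is its head or its tail. Contracting $a$ shortens the path and leaves $z$ an inner sink, so it preserves $(*)$.

Repeat this as long as possible. At the end every path has the form $u\to z\leftarrow v$, and the digraph is $I(G)$. □

## 6 The closure property result without efficient orientability

Theorem 6.5 of [6] is the following statement with the further hypothesis that $\delta$ is efficiently orientable.

**Theorem 6.1.** *Suppose that a digraph width measure $\delta$ satisfies these two conditions:*

*a) it is not treewidth-bounding;*

*b) $\delta(H)\le\delta(D)$ whenever $H$ is a directed topological minor of $D$.*

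*If $\delta$ is powerful, then $\mathrm P=\mathrm{NP}$.*

*Proof.* Assume that $\delta$ is powerful and $\mathrm P\ne\mathrm{NP}$. Take $\psi$ and $G_F$ from Lemma 4.1, and write $D_F=I(G_F)$. Let $\mathcal A$, $c$ and $f$ be the algorithm, constant and function that Definition 3.1 provides for $\psi$.

For a given $k$, consider the following test of a CNF formula $F$: run $\mathcal A$ on $(D_F,k)$ for at most $c\,|D_F|^{f(k)}$ steps, and declare $F$ satisfiable exactly if $\mathcal A$ has accepted. The test takes polynomial time for fixed $k$. By Lemma 4.1, it is correct whenever $\delta(D_F)\le k$.

As $\mathrm P\ne\mathrm{NP}$, the test errs on some formula $F_k$, and so $\delta(D_{F_k})>k$. By b), no digraph $D$ with $\delta(D)\le k$ has $D_{F_k}$ as a directed topological minor. By Lemma 5.3, every such $D$ satisfies

$$
\mathrm{tw}(U(D))<w(G_{F_k})=:b(k).
$$

We can find $F_k$ from $k$ by enumerating all formulas and comparing the test with their truth tables. Hence $b$ is computable, which contradicts a). □

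*Remark 6.2.* The proof adapts to other versions of the definitions. If b) is relaxed to $\delta(H)\le\delta(D)+d$ for a constant $d$, use $F_{k+d}$ in place of $F_k$. If "powerful" only asks for a separate polynomial-time algorithm for each $k$, and $b$ is not required to be computable, omit the search for $F_k$.

*Remark 6.3.* Theorem 6.8 of [6], offered there in support of efficient orientability, gives a measure satisfying a) and b) for which 3-colorability is tractable. It concerns one property only, so it does not conflict with Theorem 6.1. That measure is not powerful unless P = NP. In contrast, b) cannot be weakened to monotonicity under subdigraphs [6, Theorem 6.6].

## 7 Conclusions

A class of digraphs that is closed under directed topological minors and has unbounded underlying treewidth contains $I(G)$ for every planar subcubic graph $G$. The negative result of [6] holds because a single $\mathrm{MSO}_1$ property is NP-hard on this one family, which does not depend on the measure.

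We proved that hardness directly from SAT, so that no work is passed to a planar NP-completeness theorem. A reader willing to quote the NP-completeness of Hamiltonicity for planar cubic graphs [9] can do without Section 4. A cubic graph $G$ is Hamiltonian exactly when $U(I(G))$ has an induced cycle through all its vertices of degree three, and this is an $\mathrm{MSO}_1$ property.
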